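\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\p}{\mathfrak p}
\newcommand{\cone}{\mathfrak c}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Highest Ehrhart coefficients by projection]
{Computation of the highest weighted Ehrhart coefficients
by projection of Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

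\begin{abstract}
Baldoni, Berline, De Loera, K\"oppe and Vergne proved that any fixed number of
the highest coefficients of the Ehrhart quasi-polynomial of a simple rational
polytope, weighted by a power of a linear form, can be computed as step
polynomials in polynomial time, the dimension being part of the input. We give
a short proof. The coefficient in codimension $k$ is an explicit linear
combination of Dedekind sums, each of which involves at most $k$ coordinates.
The proof needs no intermediate sums, no patching function, no approximation
theorem and no perturbation of the linear form.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Many questions in enumeration and in optimization lead to the sum of a
polynomial $h$ over the lattice points of a rational polytope
$\p\subset\R^d$. If $h$ has degree at most $M$ and $\p$ is dilated by a
positive integer $n$, the sum is the \emph{weighted Ehrhart quasi-polynomial}
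\[
  \sum_{x\in n\p\cap\Z^d}h(x)=\sum_{m=0}^{M+d}E_m(\p,h;n)\,n^m .
\]
The coefficients $E_m$ are uniquely determined periodic functions of $n$. Their
periods can be exponential in the size of the input, so one does not try to
tabulate them. One asks for \emph{step polynomials}, that is, polynomials in
expressions of the form $(\zeta n)\bmod q$. When $d$ varies, computing all the
coefficients is NP-hard even for simplices. The natural aim is then to compute
the highest $k_0+1$ of them, for a fixed $k_0$.

Let us recall what is known. Barvinok \cite{Barvinok2006} solved this problem
for a rational simplex, the weight $h=1$ and one given value of $n$. Baldoni,
Berline, De Loera, K\"oppe and Vergne \cite[Theorem~37]{BBDKV} obtained step
polynomials, for every simple polytope given by its vertices and every power of
a linear form. Both proofs use \emph{intermediate sums}, in which one integrates
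along a subspace and sums over the quotient. In \cite{BBDKV}, a \emph{patching
function} combines these sums into an approximation of the generating function
of each vertex cone. The poles of the approximation are then removed by
perturbing the linear form and multiplying truncated series in several
variables. The approximation theorem also has proofs by Euler--Maclaurin
expansion \cite{BBV} and by Poisson summation \cite{SumsII}, and it leads to
a multi-parameter theory \cite{Three}.

In this article we prove the theorem of \cite{BBDKV} without any approximation.
The proof rests on two observations.
\begin{enumerate}[\rm(a)]
\item Expand the generating function of a simplicial cone in the coordinates
given by its edges. Each coefficient in codimension $k$ is the average, over a
finite group, of a function of at most $k$ coordinates. An average does not
change when the unused coordinates are projected away. So each coefficient is,
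on its own, a problem in dimension at most $k$, and nothing has to be patched.
\item A derivative of order $m$ of a polynomial of degree $m$ is a constant.
If the polynomial is presented as a sum of rational functions, we may compute
this constant term by term at any point where no term has a pole. So no pole
ever has to be cancelled.
\end{enumerate}
Apart from linear algebra and linear programming, we quote only the classical
tools that \cite{BBDKV} also quotes: Brion's theorem, and Barvinok's
decomposition of cones in \emph{fixed} dimension. No result of \cite{BBDKV} is
used.

The ingredients have predecessors. Dedekind sums attached to faces appear in
the lattice point formulas of Pommersheim \cite{Pommersheim} and of Brion and
Vergne \cite{BrionVergne}. Robins \cite{Robins} expresses Ehrhart coefficients
through moments of the vertex parallelepipeds, for a generic linear form, and
derives a polynomial-time formula in codimension one. Our
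Proposition~\ref{prop:formula} is a variant of these formulas. The count of
variables and the count of fibres behind (a) both occur inside the proof of the
approximation theorem \cite[Lemma~21 and Theorem~24]{BBDKV}. The evaluation of
Dedekind sums in fixed dimension by unimodular decomposition goes back to Beck
and Robins \cite{BeckRobins} and to Gunnells and Sczech \cite{GunnellsSczech};
Chae, Jun and Lee \cite{CJL} extract them from such a decomposition by iterated
residues. Our contribution is to show that (a) and (b) are enough for the whole
theorem.

The article is organized as follows. Section~\ref{s:prelim} states the quoted
results. Section~\ref{s:cone} expands the generating function of a cone and
proves (a). Section~\ref{s:dedekind} computes the resulting Dedekind sums as
step polynomials. Section~\ref{s:ehrhart} sums over the vertices and proves the
main result, Theorem~\ref{th:main}.

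\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Let $\N=\{0,1,2,\dots\}$. The fractional part of $t$ is $\{t\}\in[0,1)$, and
$\{t\}_q=q\{t/q\}$ is the residue of $t$ modulo $q$. For $\alpha\in\N^d$ we use
the multi-index notations $|\alpha|$, $\alpha!$, $z^\alpha$ and
$\partial^\alpha$. Lattices are contained in $\Q^d$, have rank $d$, and are
given by a basis. For an invertible matrix $V$, we write $\cone(V)$ for the cone
generated by its columns.

For a vertex $s\in\CV(\p)$ of a polytope $\p$, let $\cone_s$ be the cone
generated by $\p-s$. A polytope $\p\subset\R^d$ is \emph{simple} if every
$\cone_s$ is of the form $\cone(V_s)$. Thus $\p$ has dimension $d$, as in
\cite{BBDKV}; for lower dimensions see Remark~\ref{rem:lower}.

Linear systems, determinants, linear programs, and a basis of a lattice given by
generators (Hermite normal form) can all be computed in polynomial time
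\cite[Chapters 3, 5 and 13]{Schrijver}.

\subsection{The theorems of Brion and Barvinok}
Let $\Lambda$ be a lattice and $\mathfrak a$ a rational polyhedron. If
$\mathfrak a$ contains no line, the series
\[
  S(\mathfrak a,\Lambda)(\xi)=\sum_{x\in\mathfrak a\cap\Lambda}\e^{\la\xi,x\ra}
\]
converges on a non-empty open set and continues to a meromorphic function. If
$\mathfrak a$ contains a line, put $S(\mathfrak a,\Lambda)=0$. The map
$S(\cdot,\Lambda)$ is a \emph{valuation}: it preserves linear relations between
indicator functions $[\mathfrak a]$; see \cite[Section~3]{BP}.

\begin{theorem}[Brion \cite{Brion}; see {\cite[Section~3]{BP}}]\label{th:brion}
Every rational polytope $\p$ satisfies
$S(\p,\Z^d)=\sum_{s\in\CV(\p)}S(s+\cone_s,\Z^d)$.
\end{theorem}

\begin{theorem}[Barvinok \cite{Barvinok1994}; see {\cite[Section~4]{BP}}]
\label{th:barvinok}
Fix $r$. Given a lattice $L\subset\Q^r$ and a rational simplicial cone $\cone$
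of dimension $r$, one can compute in polynomial time a list $\CW$ of matrices
$W$, the columns of each being a basis of $L$, and signs $\epsilon_W=\pm1$, such
that $[\cone]-\sum_W\epsilon_W[\cone(W)]$ is a linear combination of indicator
functions of rational cones that contain lines.
\end{theorem}

This is the usual form of the decomposition, obtained by decomposing the dual
cone. By the valuation property it gives, for every $y\in\Q^r$,
\begin{equation}\label{eq:barvinok}
  S(y+\cone,L)=\sum_{W\in\CW}\epsilon_W\,S(y+\cone(W),L).
\end{equation}

\subsection{Regular vectors}\label{s:regular}
A vector is \emph{regular} for non-zero vectors $w_1,\dots,w_K\in\Q^d$ if it is
orthogonal to none of them. We can find one in polynomial time by trying
$(1,t,\dots,t^{d-1})$ for $t=1,\dots,Kd$, because each $w_j$ rules out fewer
than $d$ values of $t$.

\section{Expansion of the generating function of a simplicial cone}
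\label{s:cone}

The Bernoulli polynomials $B_0=1$, $B_1(\tau)=\tau-\frac12,\dots$ are defined by
\begin{equation}\label{eq:bernoulli}
  \frac{\e^{\tau z}}{1-\e^z}=-\sum_{j\ge0}B_j(\tau)\frac{z^{j-1}}{j!}
  \qquad(0<|z|<2\pi).
\end{equation}

\begin{definition}
For a lattice $L\supseteq\Z^d$, a point $y\in\Q^d$ and $\alpha\in\N^d$, the
\emph{Dedekind sum} is the average
\[
  D_\alpha(L,y)=\frac1{[L:\Z^d]}\sum_{g\in L/\Z^d}\ \prod_{i=1}^d
  B_{\alpha_i}\bigl(\{g_i-y_i\}\bigr).
\]
It depends on $y$ only modulo $L$.
\end{definition}

\begin{lemma}\label{lem:expansion}
Let $V$ be an invertible matrix whose columns $v_1,\dots,v_d$ lie in a lattice
$\Lambda$. Let $s\in\Q^d$, and put $L=V^{-1}\Lambda$ and $y=V^{-1}s$. Then, for
small $\xi$ regular for the $v_i$,
\begin{equation}\label{eq:expansion}
  S(s+\cone(V),\Lambda)(\xi)=(-1)^d\,[L:\Z^d]\,\e^{\la\xi,s\ra}
  \sum_{\alpha\in\N^d}\frac{D_\alpha(L,y)}{\alpha!}
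  \prod_{i=1}^d\la\xi,v_i\ra^{\alpha_i-1}.
\end{equation}
\end{lemma}

\begin{proof}
The points of $\Lambda$ in $s+\cone(V)$ are the points $Vx$ with $x\in L$ and
$x_i\ge y_i$ for all $i$. Within a coset $g+\Z^d$ of $L$, the condition on $x$
reads $x_i-y_i\in\{g_i-y_i\}+\N$. Put $z_i=\la\xi,v_i\ra$. Summing $d$ geometric
series, we find that this coset contributes
\[
  \e^{\la\xi,s\ra}\prod_{i=1}^d\frac{\e^{\{g_i-y_i\}z_i}}{1-\e^{z_i}} .
\]
Expand each factor by \eqref{eq:bernoulli} and add over the cosets.
\end{proof}

The next lemma is the entire reduction from varying to fixed dimension.

\begin{lemma}\label{lem:projection}
Let $\alpha\ne0$, and let $\pi\colon\R^d\to\R^r$ be the projection onto the
$r\le|\alpha|$ coordinates $i$ for which $\alpha_i\neq0$. Then
\[
  D_\alpha(L,y)=D_{\pi\alpha}(\pi L,\pi y).
\]
\end{lemma}

\begin{proof}
The group $\pi L$ is a lattice, since it is a finitely generated subgroup of
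$\Q^r$ containing $\Z^r$. As $B_0=1$, the term of $D_\alpha(L,y)$ indexed by $g$
equals the term of $D_{\pi\alpha}(\pi L,\pi y)$ indexed by $\pi g$. The map
$L/\Z^d\to\pi L/\Z^r$ is a surjective homomorphism of finite groups, so its
fibres all have the same size. Hence the two averages agree.
\end{proof}

\begin{remark}
The intermediate generating function of \cite{BBDKV} for the face spanned by the
$v_i$, $i\in I$, is the part of the series \eqref{eq:expansion} in which
$\alpha_i=0$ for all $i\in I$. These parts overlap, and the patching function
corrects for the overlaps. We list the terms one at a time instead.
\end{remark}

\section{Computation of the Dedekind sums}\label{s:dedekind}

Below, to \emph{compare terms of degree $k$} in an identity between series of
homogeneous rational functions means to multiply the variable by a scalar $t$
and compare the coefficients of $t^k$. The result is an identity of rational
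functions.

\begin{proposition}\label{prop:dedekind}
Fix $k_0\in\N$. Given $d$, a lattice $L\supseteq\Z^d$, a point $y\in\Q^d$ and
$\alpha\in\N^d$ with $|\alpha|\le k_0$, one can write the function
$n\mapsto D_\alpha(L,ny)$, in polynomial time, as a sum of terms
\begin{equation}\label{eq:term}
  c\,\prod_{j=1}^rB_{\beta_j}\bigl(\{\theta_jn\}\bigr),\qquad
  c,\theta_j\in\Q,\quad r\le|\alpha|,\quad|\beta|=|\alpha|.
\end{equation}
\end{proposition}

\begin{proof}
We have $D_0=1$, so let $k=|\alpha|\ge1$. Project a basis of $L$ as in
Lemma~\ref{lem:projection}, and compute a basis of $\pi L$ from these
generators. After this step we may assume that $L\subset\Q^r$ with $r\le k$.
The index $N=[L:\Z^r]$ is the reciprocal of the absolute determinant of the
basis.

Apply Theorem~\ref{th:barvinok} to $L$ and the orthant $\cone=\R_{\ge0}^r$.
Write \eqref{eq:barvinok} at the point $ny$, with variable $z$, and expand both
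sides by Lemma~\ref{lem:expansion}. On the left, $V$ is the identity matrix. On
the right, $V=W$ and $W^{-1}L=\Z^r$, so every Dedekind sum has a single term.
Cancel $(-1)^r\e^{n\la z,y\ra}$, multiply by $z_1\cdots z_r/N$, and compare
terms of degree $k$. We get
\begin{equation}\label{eq:reciprocity}
  \sum_{|\beta|=k}D_\beta(L,ny)\frac{z^\beta}{\beta!}
  =\sum_{W\in\CW}\ \sum_{|\beta|=k}Q_{W,\beta}(z)
  \prod_{j=1}^rB_{\beta_j}\bigl(\{\theta^W_jn\}\bigr),
\end{equation}
where $\theta^W=-W^{-1}y$ and, if $w_1,\dots,w_r$ are the columns of $W$,
\[
  Q_{W,\beta}(z)=\frac{\epsilon_W}{N\,\beta!}
  \prod_{j=1}^rz_j\,\la z,w_j\ra^{\beta_j-1}.
\]

Choose $z^*$ regular for the columns of all the $W$. Apply $\partial^\alpha$ to
\eqref{eq:reciprocity} and evaluate at $z^*$. The left side becomes
$D_\alpha(L,ny)$. The right side becomes a sum of terms \eqref{eq:term} with
$c=(\partial^\alpha Q_{W,\beta})(z^*)$. Since $r\le k\le k_0$, each $W$ gives a
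bounded number of terms, and by the Leibniz rule each $c$ takes a bounded number
of arithmetic operations.
\end{proof}

\section{Computation of the Ehrhart coefficients}\label{s:ehrhart}

Let $\p\subset\R^d$ be a simple rational polytope. For each vertex $s$, choose
an integer matrix $V_s$ with $\cone_s=\cone(V_s)$. Its columns
$v_{s,1},\dots,v_{s,d}$ need not be primitive. Put
\[
  L_s=V_s^{-1}\Z^d,\qquad y_s=V_s^{-1}s,
\]
so that $[L_s:\Z^d]=|\det V_s|$. Given $M\in\N$ and $\alpha\in\N^d$ with
$|\alpha|\le M+d$, define
\[
  R_{s,\alpha}(\xi)=\frac{(-1)^d\,|\det V_s|}{\alpha!}\,
  \frac{\la\xi,s\ra^{M+d-|\alpha|}}{(M+d-|\alpha|)!}\,
  \prod_{i=1}^d\la\xi,v_{s,i}\ra^{\alpha_i-1}.
\]

\begin{proposition}\label{prop:formula}
Let $h$ be a homogeneous polynomial of degree $M$, and let $\xi^*$ be regular
for all the $v_{s,i}$. Then, for $0\le k\le M+d$,
\begin{equation}\label{eq:formula}
  E_{M+d-k}(\p,h;n)=\sum_{s\in\CV(\p)}\ \sum_{|\alpha|=k}
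  \bigl(h(\partial)R_{s,\alpha}\bigr)(\xi^*)\;D_\alpha(L_s,ny_s).
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:brion} to $n\p$, whose vertex cones are $ns+\cone(V_s)$,
and expand each cone by Lemma~\ref{lem:expansion}. The term of
\eqref{eq:expansion} indexed by $\alpha$ has degree $|\alpha|-d$. To reach
degree $M$ it must be multiplied by the term of degree $M+d-|\alpha|$ of
$\e^{n\la\xi,s\ra}$. Comparing terms of degree $M$ therefore gives
\[
  \sum_{x\in n\p\cap\Z^d}\frac{\la\xi,x\ra^M}{M!}
  =\sum_{s\in\CV(\p)}\ \sum_{|\alpha|\le M+d}
  R_{s,\alpha}(\xi)\,D_\alpha(L_s,ny_s)\,n^{M+d-|\alpha|}.
\]
Apply $h(\partial)$ in the variable $\xi$ and evaluate at $\xi^*$. The left side
becomes $\sum_xh(x)$, because $h(\partial)\la\xi,x\ra^M=M!\,h(x)$. If $q\p$ has
integer vertices, then $qy_s\in L_s$, so $D_\alpha(L_s,ny_s)$ has period $q$ in
$n$. The right side is thus a quasi-polynomial in $n$, and \eqref{eq:formula}
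lists its coefficients.
\end{proof}

We come to the main result, which is \cite[Theorem~37]{BBDKV}.

\begin{theorem}\label{th:main}
Fix $k_0\in\N$. The following problem can be solved in polynomial time.

\smallskip\noindent Input:
\begin{enumerate}
\item[$(\mathrm I_1)$] integers $d\ge k_0$ and $M\ge0$, in unary;
\item[$(\mathrm I_2)$] the list of vertices of a simple rational polytope
$\p\subset\R^d$, in binary;
\item[$(\mathrm I_3)$] a vector $\ell\in\Q^d$, in binary, defining the weight
$h(x)=\la\ell,x\ra^M/M!$.
\end{enumerate}
Output, in binary:
\begin{enumerate}
\item[$(\mathrm O_1)$] a finite set $\Gamma$;
\item[$(\mathrm O_2)$] for $\gamma\in\Gamma$ and $M+d-k_0\le m\le M+d$, a
polynomial $f^{\gamma,m}\in\Q[X_1,\dots,X_{k_0}]$ and integers
$\zeta_j^{\gamma,m}$ and $q_j^{\gamma,m}\ge1$ for $1\le j\le k_0$,
\end{enumerate}
such that, for these $m$ and all $n$,
\[
  E_m(\p,h;n)=\sum_{\gamma\in\Gamma}f^{\gamma,m}
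  \Bigl(\{\zeta_1^{\gamma,m}n\}_{q_1^{\gamma,m}},\dots,
  \{\zeta_{k_0}^{\gamma,m}n\}_{q_{k_0}^{\gamma,m}}\Bigr).
\]
\end{theorem}

\begin{proof}
We evaluate \eqref{eq:formula} for $k=0,\dots,k_0$. There are at most
$|\CV(\p)|\,(d+1)^{k_0}$ pairs $(s,\alpha)$ to consider.

\emph{The cones.} The pointed cone $\cone_s$ is generated by the vectors $s'-s$,
where $s'$ runs over the other vertices, and no two of them lie on the same ray.
Its edges are therefore spanned by those $s'-s$ that are not non-negative
combinations of the others, which we test by linear programming. Clearing
denominators gives $V_s$, hence $L_s$ and $y_s$. Then we choose $\xi^*$ as in
Section~\ref{s:regular}.

\emph{The constants.} For our weight, $(h(\partial)R_{s,\alpha})(\xi^*)$ is the
coefficient $\rho_M$ in the one-variable Taylor series
\[
  R_{s,\alpha}(\xi^*+u\ell)=\frac{A(u)}{C(u)}=\sum_{j\ge0}\rho_ju^j,
  \qquad C(u)=\prod_{i=1}^d\la\xi^*+u\ell,v_{s,i}\ra .
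\]
Here $C(0)\ne0$, and $A$ is a constant times a product of $M+d$ polynomials of
degree at most one. Both products can be multiplied out in polynomial time: once
denominators are cleared, the sum of the absolute values of the coefficients is
submultiplicative, so all numbers have polynomial size. Then
$\rho_0,\dots,\rho_M$ is the unique solution of the triangular linear system
$C(u)\sum_{j\le M}\rho_ju^j\equiv A(u)\pmod{u^{M+1}}$.

\emph{The step polynomials.} By Proposition~\ref{prop:dedekind} we can now write
each required $E_m$ as a sum of terms \eqref{eq:term} with $r\le k_0$. If
$\theta_j=\zeta_j/q_j$ in lowest terms, then
$\{\theta_jn\}=\{\zeta_jn\}_{q_j}/q_j$. So such a term has the required form,
with $f=c\prod_{j\le r}B_{\beta_j}(X_j/q_j)$, and with $\zeta_j=0$, $q_j=1$ for
$j>r$. Adding zero terms lets us use the same set $\Gamma$ for all $m$.
\end{proof}

\begin{remark}
The polynomials $f^{\gamma,m}$ have degree at most $M+d-m$. If $qs\in\Z^d$, then
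$q\,\pi y_s\in\pi L_s$, so $q\,\theta^W$ is an integer vector. Hence the moduli
$q_j$ that come from a vertex divide its denominator, as they do in
\cite{BBDKV}.
\end{remark}

\begin{remark}\label{rem:lower}
The theorem remains true if $\p$ has dimension $d'<d$ and is simple within its
affine hull. If $d-d'>k_0$, the weighted sum is $O(n^{M+d'})$ and the required
coefficients vanish. Otherwise, complete the edge vectors at $s$ to linearly
independent integer vectors $v_1,\dots,v_d$. The identity
$[\{0\}]=[\R_{\ge0}]+[\R_{\le0}]-[\R]$ shows that, modulo cones containing
lines, $[\cone_s]$ is the sum of the indicator functions of the
$2^{d-d'}\le2^{k_0}$ cones generated by
$v_1,\dots,v_{d'},\pm v_{d'+1},\dots,\pm v_d$. Use these cones in place of
$\cone_s$.
\end{remark}

{\small
\begin{example}
Let $a=\frac5{28}$ and let $\p$ be the triangle with vertices $(0,0)$, $(a,0)$,
$(a,2a)$. We compute $E_1$ for $h=1$, with $\xi^*=(1,1)$. The origin contributes
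nothing. At $(a,0)$ the edges are $(-1,0)$, $(0,1)$, and at $(a,2a)$ they are
$(-1,-2)$, $(0,-1)$. At both vertices $L_s=\Z^2$ and $y_s=(-a,0)$, so the two
Dedekind sums with $|\alpha|=1$ are $\{an\}-\frac12$ and $-\frac12$. Their
coefficients in \eqref{eq:formula} are $a$, $-a$ at the first vertex and $-3a$,
$-a$ at the second. Thus
\[
  E_1(\p,1;n)=2a-2a\{an\}=\tfrac5{14}-\tfrac5{392}\{5n\}_{28},
\]
in agreement with \cite[Example~13]{BBDKV}.
\end{example}}

The consequences drawn in \cite[Theorem~42 and Corollary~44]{BBDKV} follow in
the same way as there.

\begin{corollary}
Theorem~\ref{th:main} also holds for a weight $h$ of degree at most $M$ given as
a list of monomials, each in a bounded number of variables. This includes
weights of bounded degree. In all these cases one can compute in polynomial time
a common period of the coefficients, and the values $E_m(\p,h;n)$,
$m\ge M+d-k_0$, for an integer $n$ given in binary.
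\end{corollary}

\begin{proof}
As in \cite{Integration}, taking finite differences in $\nu$ gives
\[
  x^\mu=\sum_{0\le\nu\le\mu}(-1)^{|\mu|-|\nu|}
  \prod_{i=1}^d\binom{\mu_i}{\nu_i}\,\frac{\la\nu,x\ra^{|\mu|}}{|\mu|!}.
\]
For a monomial in $b$ variables this sum has at most $(M+1)^b$ terms. Apply
Theorem~\ref{th:main} to each of them. Since $|\mu|\le M$, it supplies all their
non-zero coefficients in degrees $m\ge M+d-k_0$. The values are obtained by
substituting $n$, and the product of the denominators of the vertex coordinates
is a period.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Integration}
V.~Baldoni, N.~Berline, J.~A. De Loera, M.~K\"oppe and M.~Vergne,
\emph{How to integrate a polynomial over a simplex},
Math. Comp. \textbf{80} (2011), 297--325.

\bibitem{BBDKV}
V.~Baldoni, N.~Berline, J.~A. De Loera, M.~K\"oppe and M.~Vergne,
\emph{Computation of the highest coefficients of weighted Ehrhart
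quasi-polynomials of rational polyhedra},
Found. Comput. Math. \textbf{12} (2012), 435--469.
Statement numbers refer to the version of November 2010, arXiv:1011.1602.

\bibitem{SumsII}
V.~Baldoni, N.~Berline, J.~A. De Loera, M.~K\"oppe and M.~Vergne,
\emph{Intermediate sums on polyhedra II: Bidegree and Poisson formula},
arXiv:1404.0065.

\bibitem{Three}
V.~Baldoni, N.~Berline, J.~A. De Loera, M.~K\"oppe and M.~Vergne,
\emph{Three Ehrhart quasi-polynomials}, arXiv:1410.8632.

\bibitem{BBV}
V.~Baldoni, N.~Berline and M.~Vergne,
\emph{Local Euler--Maclaurin expansion of Barvinok valuations and Ehrhart
coefficients of a rational polytope},
Contemp. Math. \textbf{452} (2008), 15--33.

\bibitem{Barvinok1994}
A.~Barvinok,
\emph{A polynomial time algorithm for counting integral points in polyhedra when
the dimension is fixed}, Math. Oper. Res. \textbf{19} (1994), 769--779.

\bibitem{Barvinok2006}
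A.~Barvinok,
\emph{Computing the Ehrhart quasi-polynomial of a rational simplex},
Math. Comp. \textbf{75} (2006), 1449--1466.

\bibitem{BP}
A.~Barvinok and J.~E. Pommersheim,
\emph{An algorithmic theory of lattice points in polyhedra},
New Perspectives in Algebraic Combinatorics, MSRI Publ. \textbf{38},
Cambridge Univ. Press, 1999, 91--147.

\bibitem{BeckRobins}
M.~Beck and S.~Robins,
\emph{Dedekind sums: a combinatorial-geometric viewpoint},
arXiv:math/0112076.

\bibitem{Brion}
M.~Brion,
\emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem{BrionVergne}
M.~Brion and M.~Vergne,
\emph{Lattice points in simple polytopes},
J. Amer. Math. Soc. \textbf{10} (1997), 371--392.

\bibitem{CJL}
H.~Chae, B.~Jun and J.~Lee,
\emph{An analogue of the Rademacher function for generalized Dedekind sums in
higher dimension}, arXiv:1406.3563.

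\bibitem{GunnellsSczech}
P.~E. Gunnells and R.~Sczech,
\emph{Evaluation of Dedekind sums, Eisenstein cocycles, and special values of
$L$-functions}, Duke Math. J. \textbf{118} (2003), 229--260.

\bibitem{Pommersheim}
J.~E. Pommersheim,
\emph{Toric varieties, lattice points and Dedekind sums},
Math. Ann. \textbf{295} (1993), 1--24.

\bibitem{Robins}
S.~Robins,
\emph{Ehrhart quasi-polynomials via Barnes polynomials and discrete moments of
parallelepipeds}, arXiv:2601.12596 (2026).

\bibitem{Schrijver}
A.~Schrijver,
\emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\end{thebibliography}
\end{document}
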